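\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf\boldmath $(d+2)$-Colouring Ball Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every ball packing in $\RR^d$ has a $(d+2)$-colouring whose monochromatic components have size bounded by a function of $d$. Earlier methods need a number of colours superpolynomial in $d$. In $\RR^3$ they need seven colours, and we show that five is optimal. More generally, $d+2k$ colours suffice for overlap graphs of $k$-ply families of balls, and this is tight for all $d\geq2$ and $k\geq1$ when the overlap parameter is at least 3.
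\end{abstract}

\section{Introduction}

By Koebe's theorem~\cite{Koebe}, the 4-Colour Theorem~\cite{AH} is a statement about disc packings: four colours are enough to distinguish touching discs. What is the corresponding statement in $\RR^d$? Bagchi and Datta~\cite{BD} asked this for proper colourings, where the answer is unknown for every $d\geq3$. Here we study the question for clustered colourings.

A \defn{ball packing} is a finite family of closed balls with disjoint interiors. Its \defn{tangency graph} has a vertex for each ball and an edge for each touching pair. Given a vertex-colouring of a graph, a \defn{monochromatic component} is a maximal connected subgraph whose vertices all have one colour. If each of these has at most $c$ vertices, then the colouring has \defn{clustering} $c$. The \defn{clustered chromatic number} of a graph class is the least $t$ such that, for some $c$, every graph in the class has a $t$-colouring with clustering $c$. For planar graphs it equals 4~\cite{KMRV,ADOV}, so nothing is lost in the plane by passing to this relaxation. See \cite{Wood} for a survey.

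Let $\chi(d)$ be the maximum chromatic number of a tangency graph in $\RR^d$. Bagchi and Datta observed that $\chi(d)\geq d+2$, and that $\chi(d)$ is at most one more than the kissing number. The lower bound is not the truth: Maehara~\cite{Maehara} showed that $6\leq\chi(3)\leq13$, Chen~\cite{Chen} showed that $\chi(d)-d$ is unbounded, and Ismailescu, Lee and Lee~\cite{ILL} showed that $\chi(d)\geq2d$ for infinitely many $d$.

For clustered colouring, the best earlier bound known to us comes from a theorem of Dvo\v{r}\'ak and Norin~\cite{DN17} and the separators of Miller, Teng, Thurston and Vavasis~\cite{MTTV97}. It is $\lfloor a_d/2\rfloor+1$, where $a_d$ is the supremum of the average degree of a tangency graph in $\RR^d$. This gives seven colours in $\RR^3$, since $a_3<14$~\cite{Glazyrin}. However, the Barnes--Wall lattices~\cite{CS} show that $a_d$ grows faster than any polynomial. We prove the following.

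\begin{thm}\label{Packings}
For every $d\geq2$ there exists $c$ such that the tangency graph of every ball packing in $\RR^d$ is $(d+2)$-colourable with clustering $c$.
\end{thm}

\begin{thm}\label{ThreeSpace}
Tangency graphs of ball packings in $\RR^3$ have clustered chromatic number $5$.
\end{thm}

Linear bounds were known under extra assumptions, through asymptotic dimension. For congruent balls, $d+1$ colours suffice by a result of Bonamy et al.~\cite{BBEGPS}. Liu and Norin~\cite{LN}, improving on \cite{DN22}, showed that intersection graphs of balls in $\RR^d$ have asymptotic dimension at most $d+1$. This gives $d+2$ colours, but with clustering that depends on the maximum degree. Theorem~\ref{Packings} assumes nothing about radii or degrees.

We do not know whether $d+2$ is optimal for tangency graphs when $d\geq4$. It is optimal in every dimension once near-contacts are counted as edges. For a ball $v$, let $x_v$ be its centre, let $r_v$ be its radius, and let $sv$ be the concentric ball of radius $sr_v$. A finite family of balls is \defn{$k$-ply} if no point is interior to more than $k$ of its members. For $\alpha\geq1$, the \defn{$\alpha$-overlap graph} of the family joins $v$ and $w$ when $v$ meets $\alpha w$ and $w$ meets $\alpha v$. For $r_v\leq r_w$ this says that
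\begin{equation}\label{Overlap}
|x_v-x_w|\leq r_w+\alpha r_v.
\end{equation}
Overlap graphs are a standard model for finite-element meshes~\cite{MTTV98}. The case $\alpha=1$ gives intersection graphs, and the case $\alpha=k=1$ gives tangency graphs.

\begin{thm}\label{Exact}
Let $d\geq2$ and $k\geq1$. The class of $\alpha$-overlap graphs of $k$-ply families in $\RR^d$ has clustered chromatic number at most $d+2k$ for every $\alpha\geq1$, and exactly $d+2k$ for every $\alpha\geq3$.
\end{thm}

Section~\ref{Scales} shows that $d+1$ colours handle all edges between balls of comparable size. The main step there is to build separators that can themselves be coloured with only $d$ colours. Section~\ref{Main} deals with the remaining edges and proves the upper bounds. The lower bounds are in Section~\ref{Lower}. The clustering that we obtain is very large, and we have not tried to reduce it.

\section{Scales and Separators}\label{Scales}

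Balls are closed and have positive radius, and $B(p,\rho)$ is the ball with centre $p$ and radius $\rho$. A family may contain repeated balls, which count as distinct members. In this section $d\geq1$ and $k\geq1$ are fixed, $F$ is a $k$-ply family in $\RR^d$, and constants may depend on $d$ and $k$ but never on $F$. For every measurable set $X$,
\begin{equation}\label{Volume}
\sum_{v\in F}\vol(v\cap X)\leq k\vol(X).
\end{equation}

For $s\geq1$, two balls $v$ and $w$ are \defn{$s$-close} if $v\subseteq sw$ and $w\subseteq sv$. Let $G_s(F)$ be the graph on $F$ whose edges are the $s$-close pairs. Note that $v\subseteq sw$ if and only if $|x_v-x_w|+r_v\leq sr_w$. The following facts are consequences of this and \eqref{Volume}, where $m:=\min\{r_v,r_w\}$.
\begin{itemize}
\item[(C1)] If $v$ and $w$ are $s$-close, then $r_v$, $r_w$ and $|x_v-x_w|$ are all at most $sm$.
\item[(C2)] If $|x_v-x_w|\leq am$ and $r_v,r_w\leq bm$, then $v$ and $w$ are $(a+b)$-close.
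\item[(C3)] If $u,v$ are $s$-close and $v,w$ are $s'$-close, then $u,w$ are $ss'$-close.
\item[(C4)] Each ball is $s$-close to at most $ks^{2d}$ members of $F$.
\end{itemize}

Our first lemma combines colourings made at rapidly increasing values of $s$. It is a form of the finite union theorem for asymptotic dimension~\cite{BellDran}.

\begin{lem}\label{Merge}
For all $s\geq1$, all integers $N\geq1$ and $c_0\geq0$, and every function $f:[1,\infty)\to\{1,2,\dots\}$, there exist $s_1,\dots,s_N\geq1$ and $c$ with the following property. Let $C$ be a connected subgraph of $G_s(F)$, and let $X_0,\dots,X_N$ be possibly empty sets that partition $V(C)$. Suppose that each component of $C[X_0]$ has at most $c_0$ vertices, and that for $1\leq i\leq N$ each component of $G_{s_i}(X_i)$ has at most $f(s_i)$ vertices. Then $|V(C)|\leq c$.
\end{lem}

\begin{proof}
Let $\Delta:=\lceil ks^{2d}\rceil$. For $i=1,\dots,N$ define
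$$s_i:=s^{c_{i-1}+1}\qquad\text{and}\qquad c_i:=f(s_i)(1+\Delta c_{i-1}).$$
We show by induction on $i$ that each component $D$ of $C[X_0\cup\dots\cup X_i]$ has at most $c_i$ vertices. The lemma follows with $c:=c_N$.

The case $i=0$ is assumed, so let $i\geq1$. If $D$ avoids $X_i$, then $|V(D)|\leq c_{i-1}\leq c_i$. Otherwise, consider a path in $D$ with both ends and no internal vertex in $X_i$. It has at most $c_{i-1}$ internal vertices, so its ends are $s_i$-close by (C3). Hence $V(D)\cap X_i$ lies in one component of $G_{s_i}(X_i)$, and has size at most $f(s_i)$. By (C4), $D-X_i$ has at most $\Delta f(s_i)$ components, each with at most $c_{i-1}$ vertices. Thus $|V(D)|\leq c_i$.
\end{proof}

We use the classical colouring of $\RR^d$ by shifted grids. For $j\in\{0,\dots,d\}$, let $H_j$ be the set of points with at least one coordinate in $\frac{j}{d+1}+\ZZ$. The components of $\RR^d\setminus H_j$ are open unit cubes. Let $\delta:=\frac{1}{2d+2}$. A real number is at distance less than $\delta$ from at most one of the $d+1$ sets $\frac{j}{d+1}+\ZZ$. So for each $x\in\RR^d$ we may choose $\lambda(x)\in\{0,\dots,d\}$ with $\dist(x,H_{\lambda(x)})\geq\delta$. This colouring has two properties.
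\begin{itemize}
\item[(G1)] If $\lambda(x)=\lambda(y)=j$ and $|x-y|<\delta$, then $x$ and $y$ are in the same component of $\RR^d\setminus H_j$.
\item[(G2)] Colour $0$ does not appear on $H_0$.
\end{itemize}

\begin{lem}\label{Band}
For all $M,s\geq1$ there exists $c$ such that if all radii in $F$ lie in an interval $[a,Ma]$, then $G_s(F)$ is $(d+1)$-colourable with clustering $c$.
\end{lem}

\begin{proof}
Rescale so that $sMa=\delta/2$, and give each $v\in F$ the colour $\lambda(x_v)$. By (C1) and (G1), the centres in a monochromatic component lie in one unit cube. The corresponding balls lie in a cube of side $3$ and have radius at least $\delta/(2sM)$. So their number is bounded, by \eqref{Volume}.
\end{proof}

\subsection{Walls}

To remove the restriction on radii from Lemma~\ref{Band}, we separate the large balls from the small ones. The obvious separator consists of all the balls of about one size, but it may need all $d+1$ colours. We save a colour by moving the separator to a smaller scale near a set of points where $F$ has holes. The next lemma finds the holes.

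\begin{lem}\label{Hole}
For every $S\geq1$, every ball $B$ of radius $\rho$ contains a ball of radius at least $(2S^2)^{-k-1}\rho$ that is $S$-close to no member of $F$.
\end{lem}

\begin{proof}
Suppose not, and let $B_0:=B$. Say $0\leq i\leq k$ and $B_i\subseteq B$ is a ball of radius at least $(2S^2)^{-i}\rho$. By assumption, some $v_i\in F$ is $S$-close to $\frac1S B_i$. Thus $v_i\subseteq B_i$, and the radius of $v_i$ is at least $S^{-2}$ times that of $B_i$. Continue with $B_{i+1}:=\frac12v_i$. We obtain $k+1$ distinct nested members $v_0,\dots,v_k$ of $F$, contradicting the bound on ply.
\end{proof}

The idea that a set with holes loses a dimension is familiar from porous sets~\cite{Luukkainen}. We exploit it using the radial projection of Federer and Fleming~\cite{FF}.

\begin{lem}\label{Wall}
For every $s\geq1$ there exist $\Lambda\geq2$ and $c$ such that, for every $h>0$, there is a partition $F=F^+\cup W\cup F^-$ in which:
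\begin{itemize}
\item[\rm(a)] no edge of $G_s(F)$ joins $F^+$ and $F^-$;
\item[\rm(b)] every member of radius at least $h$ is in $F^+$, and every member of radius at most $h/\Lambda$ is in $F^-$;
\item[\rm(c)] $G_s(W)$ is $d$-colourable with clustering $c$.
\end{itemize}
\end{lem}

\begin{proof}
Rescale so that $h=1$. Define
$$\gamma:=\frac{1}{50d(d+1)s},\qquad S:=\frac{4s}{\gamma},\qquad \varepsilon:=\tfrac14(2S^2)^{-k-1},\qquad \Lambda:=\frac{4s}{\gamma\varepsilon}.$$
Let $Q$ range over the closed unit cubes with integer vertices. Apply Lemma~\ref{Hole} to the ball of radius $\frac14$ concentric with $Q$. Inside this ball we obtain $D_Q=B(p_Q,\rho_Q)$, with $\varepsilon\leq\rho_Q\leq\frac14$, that is $S$-close to no member of $F$. Let $\Pi$ be the set of points $p_Q$, and let
$$g(x):=\min_Q\big(|x-p_Q|+\rho_Q\big).$$
Then $g$ is 1-Lipschitz and $\varepsilon\leq g\leq2d$.

Let $F^+$ be the set of $v\in F$ with $r_v>\gamma g(x_v)$. Let $W$ be the set of members of $F\setminus F^+$ that are $s$-close to a member of $F^+$, and let $F^-$ be the rest. So (a) holds. If $v\in W$ is $s$-close to $u\in F^+$, then by (C1),
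$$sr_v\geq r_u>\gamma g(x_u)\geq\gamma g(x_v)-\gamma sr_v.$$
Therefore
\begin{equation}\label{WallRadius}
\frac{\gamma}{2s}\,g(x_v)\leq r_v\leq\gamma g(x_v)\qquad\text{for each }v\in W.
\end{equation}
Since $1/\Lambda<\frac{\gamma}{2s}g$ and $\gamma g<1$, property (b) follows.

We claim that $W$ stays away from the holes:
\begin{equation}\label{Avoid}
\dist(x_v,\Pi)\geq\tfrac12g(x_v)\qquad\text{for each }v\in W.
\end{equation}
Suppose that $|x_v-p_Q|<\frac12g(x_v)$. Since $g(x_v)\leq|x_v-p_Q|+\rho_Q$, we have $g(x_v)<2\rho_Q$, and so $x_v\in D_Q$. Every other point of $\Pi$ is then at distance at least $\frac12$ from $x_v$, which implies $g(x_v)\geq\rho_Q$. By \eqref{WallRadius}, $\frac{\gamma}{2s}\rho_Q\leq r_v\leq\rho_Q$. Hence $v\subseteq2D_Q$ and $D_Q\subseteq B(x_v,2\rho_Q)\subseteq Sv$. So $v$ is $S$-close to $D_Q$, and this contradiction proves \eqref{Avoid}.

For $x\in Q\setminus\{p_Q\}$, let $\varphi(x)$ be the point where the ray from $p_Q$ through $x$ leaves $Q$. This map fixes the boundary of each cube, so it is a well-defined map from $\RR^d\setminus\Pi$ to $H_0$. Let $\nu$ be the gauge function of the convex body $Q-p_Q$, so that $\varphi(p_Q+z)=p_Q+z/\nu(z)$. Since $B(p_Q,\frac14)\subseteq Q\subseteq B(p_Q,\sqrt d)$, the function $\nu$ is 4-Lipschitz and $\nu(z)\geq|z|/\sqrt d$. Thus for non-zero $z$ and $z'$,
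\begin{equation}\label{Lipschitz}
\Big|\frac{z}{\nu(z)}-\frac{z'}{\nu(z')}\Big|
\leq\frac{|z-z'|}{\nu(z)}+\frac{|z'|}{\nu(z')}\cdot\frac{|\nu(z')-\nu(z)|}{\nu(z)}
\leq\frac{5d\,|z-z'|}{|z|}.
\end{equation}

Let $v,w\in W$ be $s$-close, and let $m:=\dist(x_v,\Pi)$. By (C1), \eqref{WallRadius} and \eqref{Avoid},
$$|x_v-x_w|\leq sr_v\leq2s\gamma m\leq\tfrac m2.$$
So the segment from $x_v$ to $x_w$ is at distance at least $\frac m2$ from $\Pi$. Split it into pieces that each lie in one cube, and apply \eqref{Lipschitz} to each piece. This gives
$$|\varphi(x_v)-\varphi(x_w)|\leq\frac{5d\cdot2s\gamma m}{m/2}=\frac{2}{5(d+1)}<\delta.$$
Give each $v\in W$ the colour $\lambda(\varphi(x_v))$. By (G2), only $d$ colours are used. By (G1), $\varphi$ maps the centres in a monochromatic component of $G_s(W)$ into one unit cube. Now $\varphi$ moves each point by at most $\sqrt d$, and the radii in $W$ lie between $1/\Lambda$ and $1$. So \eqref{Volume} bounds the size of the component, which proves (c).
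\end{proof}

We call the set $W$ in Lemma~\ref{Wall} a \defn{wall}. A colour that is missing from a wall cannot cross it, and by using many walls we can stop every colour.

\begin{lem}\label{Close}
There is a function $f_{d,k}$ such that for every $k$-ply family $F$ in $\RR^d$ and every $s\geq1$, the graph $G_s(F)$ is $(d+1)$-colourable with clustering $f_{d,k}(s)$.
\end{lem}

\begin{proof}
Let $\Lambda$ and $c_0$ be the constants given by Lemma~\ref{Wall} for $s$, and let $M:=s\Lambda$. For $i\in\ZZ$, let $F_i^+\cup W_i\cup F_i^-$ be the partition for $h=M^i$. The radii in $W_i$ lie strictly between $M^i/\Lambda$ and $M^i$. By (C1), distinct walls are disjoint and no edge of $G_s(F)$ joins them. Let $Y_i$ be the set of members that are in no wall and have radius in $[M^i,M^{i+1})$.

Let $f(s')$ be the clustering given by Lemma~\ref{Band} for $M$ and $s'$. Apply Lemma~\ref{Merge} to $s$, $c_0$ and $f$ with $N:=d+2$, to obtain $s_1,\dots,s_N$ and $c$. Take the integers modulo $d+1$ as colours. Colour each $G_s(W_i)$ with clustering $c_0$, avoiding colour $i$. Colour each $Y_i$ so that $G_{s_\ell}(Y_i)$ has clustering $f(s_\ell)$, where $\ell\in\{1,\dots,N\}$ and $\ell\equiv i\pmod N$.

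Let $C$ be a monochromatic component of $G_s(F)$, with colour $j$. Suppose that $C$ meets $Y_a$ and $Y_b$, where $b\geq a+N$. Choose $i\in\{a+2,\dots,b\}$ with $i\equiv j\pmod{d+1}$. The radii in $Y_b$ are at least $M^i$, and those in $Y_a$ are less than $M^{i-1}\leq M^i/\Lambda$. So $C$ meets both $F_i^+$ and $F_i^-$, and therefore meets $W_i$. This is impossible, since $W_i$ avoids colour $j$.

Hence $C$ meets at most one set $Y_i$ in each residue class modulo $N$. Let $X_0$ be the set of vertices of $C$ in walls. For $1\leq\ell\leq N$, let $X_\ell$ be the set of vertices of $C$ in sets $Y_i$ with $i\equiv\ell\pmod N$. These sets satisfy the hypotheses of Lemma~\ref{Merge}, so $|V(C)|\leq c$.
\end{proof}

\section{Main Proof}\label{Main}

Fix $d\geq2$, $k\geq1$ and $\alpha\geq1$. Let $F$ be a $k$-ply family in $\RR^d$, and let $G$ be its $\alpha$-overlap graph. Each ball will avoid the colours of its much larger neighbours. Seen from a small ball, such a neighbour covers about half of space or more, so there are at most $2k$ of them. If there are fewer, then $d+1$ colours remain and Lemma~\ref{Close} applies. If there are exactly $2k$, then the small ball lies in a thin layer, where we can use Lemma~\ref{Close} in dimension $d-1$.

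\begin{lem}\label{HalfSpaces}
For every $A\geq1$ there exists $K(A)\geq2$, depending only on $A$, $d$ and $k$, with the following property. Let $p\in\RR^d$ and $\rho>0$. Let $U$ be a set of $2k$ members of $F$, each of radius at least $K(A)\rho$ and within distance $\rho/K(A)$ of $p$. Then:
\begin{itemize}
\item[\rm(a)] no member of $F\setminus U$ of radius at least $\rho$ is within distance $A\rho$ of $p$;
\item[\rm(b)] no member of $U$ contains $B(p,\rho)$.
\end{itemize}
\end{lem}

\begin{proof}
Rescale so that $\rho=1$, and fix $\eta>0$ with $2k\eta<(A+2)^{-d}$. Write $K$ for $K(A)$. Each $u\in U$ contains a ball of radius $K$ whose centre is within distance $K+\frac1K$ of $p$. A ball of radius $K$ centred at distance exactly $K+\frac1K$ from $p$ in a fixed direction tends, as $K\to\infty$, to a half-space with $p$ on its boundary. Moving its centre towards $p$ does not decrease the volume of its intersection with any ball centred at $p$. So for large $K$, each $u\in U$ covers at least a fraction $\frac12-\eta$ of $B(p,1)$, and at least the same fraction of $B(p,A+2)$.

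A member violating (a) contains a unit ball inside $B(p,A+2)$. The fractions of $B(p,A+2)$ covered by members of $F$ then sum to at least $k-2k\eta+(A+2)^{-d}>k$, contradicting \eqref{Volume}. If (b) fails, then the fractions of $B(p,1)$ sum to at least $1+(2k-1)(\frac12-\eta)>k$, which again contradicts \eqref{Volume}.
\end{proof}

Define constants, in this order, by
\begin{gather*}
K_1:=K(2\alpha+1),\qquad T_0:=\alpha K_1,\qquad A:=6\sqrt d\,T_0,\qquad K_2:=K(A),\\
T:=\max\{\alpha K_1^2,K_2\},\qquad s:=2T+\alpha.
\end{gather*}
A \defn{giant} of $v\in F$ is a neighbour of $v$ in $G$ with radius at least $Tr_v$. Let $\Gamma(v)$ be the set of giants of $v$. An edge of $G$ is \defn{short} if neither end is a giant of the other. By \eqref{Overlap} and (C2), every short edge is an edge of $G_s(F)$. By \eqref{Overlap}, every neighbour of $v$ with radius at least $r_v$ is within distance $\alpha r_v$ of $x_v$. Say $v$ is \defn{pinched} if $|\Gamma(v)|=2k$.

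\begin{lem}\label{Giants}
Every $v\in F$ has at most $2k$ giants. If $v$ is pinched, then:
\begin{itemize}
\item[\rm(a)] no giant of $v$ contains $B(x_v,T_0r_v)$;
\item[\rm(b)] $\Gamma(w)=\Gamma(v)$ for every pinched ball $w$ joined to $v$ by a short edge.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $U$ is a set of $2k$ giants of $v$, and let $\rho:=T_0r_v$. Each member of $U$ has radius at least $Tr_v\geq K_1\rho$, and is within distance $\alpha r_v=\rho/K_1$ of $x_v$. So Lemma~\ref{HalfSpaces} applies with $p=x_v$. It gives (a), and it shows that
\begin{equation}\label{OnlyGiants}
\text{each member of radius at least $\rho$ within distance $(2\alpha+1)\rho$ of $x_v$ is in $U$.}
\end{equation}
In particular every giant of $v$ is in $U$, so $|\Gamma(v)|\leq2k$.

For (b), assume by symmetry that $r_v\leq r_w$. Since $w\notin U$, \eqref{OnlyGiants} implies $r_w<\rho$. Let $u\in\Gamma(w)$. Then $r_u\geq Tr_w\geq\rho$ and
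$$\dist(x_v,u)\leq|x_v-x_w|+\alpha r_w\leq(2\alpha+1)r_w<(2\alpha+1)\rho.$$
By \eqref{OnlyGiants}, $u\in U$. Thus $\Gamma(w)\subseteq\Gamma(v)$, and both sets have size $2k$.
\end{proof}

For a set $U$ of $2k$ members of $F$, let $Z_U:=\{v\in F:\Gamma(v)=U\}$.

\begin{lem}\label{Sheet}
There exists $c_0$, depending only on $d$, $k$ and $\alpha$, such that each graph $G_s(Z_U)$ is $d$-colourable with clustering $c_0$.
\end{lem}

\begin{proof}
Fix $u\in U$, and place the origin at $x_u$. For $v\in Z_U$, \eqref{Overlap} and Lemma~\ref{Giants}(a) give
$$r_u-T_0r_v<|x_v|\leq r_u+\alpha r_v.$$
So there is a point $y_v$ on the boundary of $u$ with $|x_v-y_v|\leq T_0r_v$. This boundary is covered by the $2d$ caps $\{y:|y|=r_u,\ y\cdot e\geq r_u/\sqrt d\}$, where $e$ is a standard basis vector or its negative. Partition $Z_U$ into sets $Z_1,\dots,Z_{2d}$ according to a cap that contains $y_v$.

Consider one set $Z_i$, with corresponding vector $e$. Let $\pi$ be the orthogonal projection onto $e^\perp\cong\RR^{d-1}$. The cap is the graph of a $\sqrt{d-1}$-Lipschitz function, so $|y-y'|\leq\sqrt d\,|\pi(y)-\pi(y')|$ for all $y,y'$ in the cap. For $v\in Z_i$, call the $(d-1)$-dimensional ball $\pi(v)$ the \defn{shadow} of $v$. We show that the shadows have bounded ply.

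Suppose that the shadows of $v,w\in Z_i$ meet, where $r_w\leq r_v$. Then
$$|\pi(y_v)-\pi(y_w)|\leq(2+2T_0)r_v\leq4T_0r_v,$$
and hence $|x_v-x_w|\leq(4\sqrt d+2)T_0r_v\leq Ar_v$. Suppose further that $r_v\geq\alpha K_2r_w$. Each member of $U$ has radius at least $Tr_v\geq K_2r_v$, and is within distance $\alpha r_w\leq r_v/K_2$ of $x_w$. Since $v\notin U$, this contradicts Lemma~\ref{HalfSpaces}(a) with $p=x_w$ and $\rho=r_v$. Therefore $r_v<\alpha K_2r_w$. By (C2), $v$ and $w$ are $\sigma$-close, where $\sigma:=(A+1)\alpha K_2$. By (C4), the shadows form a $k'$-ply family, where $k':=\lceil k\sigma^{2d}\rceil$.

If two balls are $s'$-close, then so are their shadows. Thus by Lemma~\ref{Close} in dimension $d-1$, for every $s'\geq1$ the graph $G_{s'}(Z_i)$ is $d$-colourable with clustering $f(s'):=f_{d-1,k'}(s')$.

Apply Lemma~\ref{Merge} in $\RR^d$ to $s$ and $f$, with $N=2d$ and with $0$ as the bound for $X_0$, to obtain $s_1,\dots,s_{2d}$. Using the same $d$ colours for each $i$, colour $G_{s_i}(Z_i)$ with clustering $f(s_i)$. For a monochromatic component $C$ of $G_s(Z_U)$, the sets $X_0:=\varnothing$ and $X_i:=V(C)\cap Z_i$ satisfy the hypotheses of Lemma~\ref{Merge}. So $|V(C)|$ is bounded.
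\end{proof}

The next theorem implies Theorem~\ref{Packings} and the upper bounds in Theorems~\ref{ThreeSpace} and~\ref{Exact}.

\begin{thm}\label{Upper}
For all $d\geq2$, $k\geq1$ and $\alpha\geq1$ there exists $c$ such that the $\alpha$-overlap graph of every $k$-ply family in $\RR^d$ is $(d+2k)$-colourable with clustering $c$.
\end{thm}

\begin{proof}
Keep the notation above. Fix a set of $d+2k$ colours, and let $L_1,\dots,L_N$ be its subsets of size $d+1$. Apply Lemma~\ref{Merge} to $s$, $N$, the constant $c_0$ from Lemma~\ref{Sheet}, and $f:=f_{d,k}$. We obtain $s_1,\dots,s_N$ and $c$. By Lemma~\ref{Close}, for each $i$ there is a colouring $\psi_i:F\to L_i$ of $G_{s_i}(F)$ with clustering $f(s_i)$.

Colour the balls in non-increasing order of radius, so that each ball is coloured after its giants.
\begin{itemize}
\item If $v$ is not pinched, then it has at most $2k-1$ giants by Lemma~\ref{Giants}. So some set $L_i$ contains no colour used on $\Gamma(v)$. Choose one such $i$, call it the \defn{type} of $v$, and give $v$ the colour $\psi_i(v)$.
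\item If $v$ is pinched, then let $U:=\Gamma(v)$. When the first member of $Z_U$ is reached, choose $d$ colours not used on $U$. By Lemma~\ref{Sheet}, fix a colouring of $G_s(Z_U)$ with these colours and with clustering $c_0$. Every member of $Z_U$, including $v$, takes its colour from this colouring.
\end{itemize}

Let $C$ be a monochromatic component of $G$. No ball has the same colour as one of its giants. So every edge of $C$ is short, and $C$ is a subgraph of $G_s(F)$. Let $X_0$ be the set of pinched balls in $C$, and let $X_i$ be the set of balls in $C$ of type $i$.

By Lemma~\ref{Giants}(b), each component of $C[X_0]$ lies in a single set $Z_U$. It is connected and monochromatic in $G_s(Z_U)$, and thus has at most $c_0$ vertices. For $i\geq1$, the colouring $\psi_i$ is constant on $X_i$, so each component of $G_{s_i}(X_i)$ has at most $f(s_i)$ vertices. By Lemma~\ref{Merge}, $|V(C)|\leq c$.
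\end{proof}

\section{Lower Bounds}\label{Lower}

Both constructions use the following standard observation, which underlies the planar lower bound in \cite{KMRV,ADOV}.

\begin{lem}\label{Apex}
Suppose that a graph $H$ has no $t$-colouring with clustering $c$. If a graph contains $c$ disjoint copies of $H$ and a further vertex $u$ adjacent to all their vertices, then it has no $(t+1)$-colouring with clustering $c$.
\end{lem}

\begin{proof}
In such a colouring, at most $c-1$ neighbours of $u$ have the colour of $u$. So some copy of $H$ avoids this colour, and is $t$-coloured with clustering $c$.
\end{proof}

We also need Lebesgue's Covering Theorem~\cite{HW}: if an $m$-dimensional cube is covered by finitely many closed sets, none of which meets two opposite facets, then some point is in at least $m+1$ of the sets. Increasing $\alpha$ only adds edges, so the next lemma completes the proof of Theorem~\ref{Exact}.

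\begin{lem}\label{LowerOverlap}
For all $d\geq2$ and $k,c\geq1$ there is a $k$-ply family in $\RR^d$ whose $3$-overlap graph has no $(d+2k-1)$-colouring with clustering $c$.
\end{lem}

\begin{proof}
Write points of $\RR^d$ as $(y,z)$, where $y\in\RR^{d-1}$ and $z\in\RR$. We construct families $F_0,\dots,F_{2k}$ such that the 3-overlap graph of $F_i$ has no $(d-1+i)$-colouring with clustering $c$. Each member will be either a unit ball with centre of the form $(y,0)$, or a ball of radius $r\geq2$ with centre of the form $(y,\pm(r+1))$.

Let $P$ be a maximal subset of the cube $Q:=[0,4c+1]^{d-1}$ with pairwise distances at least $2$. Let $F_0$ consist of the unit balls centred at $(p,0)$ for $p\in P$. Two of them are adjacent if and only if their centres are at distance at most $4$. Suppose that $F_0$ has a $(d-1)$-colouring with clustering $c$. For each monochromatic component, take the set of points of $Q$ within distance $2$ of a corresponding point of $P$. These closed sets cover $Q$, by the maximality of $P$. Each has diameter at most $4c$, and distinct components with the same colour give disjoint sets. So each point is in at most $d-1$ sets, contradicting Lebesgue's theorem.

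Given $F_{i-1}$, take $c$ translates of it by vectors of the form $(y,0)$, far enough apart that balls from different translates are disjoint. Choose $R\geq2$ so that $R\geq r$ and $4R\geq|y|^2$ for each of these balls $B((y,z),r)$. Form $F_i$ by adding the ball $u$ with radius $R$ and centre $(0,(-1)^i(R+1))$. If $v$ is one of the unit balls, then
$$|x_u-x_v|^2\leq(R+1)^2+4R\leq(R+3)^2.$$
If $v$ is one of the other balls, with radius $r\geq2$, then
$$|x_u-x_v|^2\leq(R+r+2)^2+4R\leq(R+r+4)^2\leq(R+3r)^2.$$
By \eqref{Overlap}, $u$ is adjacent to every other member of $F_i$. So $F_i$ has the desired property, by Lemma~\ref{Apex}.

The unit balls have disjoint interiors and lie in the slab $|z|\leq1$. Every other ball lies in $z\geq1$ or in $z\leq-1$. Each step increases the ply by at most one in one of these two half-spaces, and the steps alternate between them. Hence $F_{2k}$ is $k$-ply.
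\end{proof}

For exact tangencies in $\RR^3$, we place congruent balls between two parallel planes and then invert. Maehara~\cite{Maehara} obtained his bound for proper colourings by a similar passage from congruent discs to balls.

\begin{proof}[Proof of Theorem~\ref{ThreeSpace}]
The upper bound is Theorem~\ref{Upper} with $d=3$ and $k=\alpha=1$. For the lower bound, fix $c$. By the Hex Theorem~\cite{Gale}, every 2-colouring of a $(c+1)\times(c+1)$ rhombus in the triangular lattice has a monochromatic path between opposite sides. So this graph has no 2-colouring with clustering $c$. Realise $c$ disjoint copies of it by a packing of unit balls with centres in the plane $z=1$. Each of these balls touches both half-spaces $z\leq0$ and $z\geq2$.

Invert in a sphere centred at a point of the plane $z=0$ that is in none of the balls. Regard half-spaces as balls through $\infty$. The inversion preserves tangencies and the half-space $z\leq0$, and it turns the half-space $z\geq2$ into an ordinary ball. We obtain a packing $F$ in the region $z\geq0$, in which every member touches the plane $z=0$ and one member touches all the others. By Lemma~\ref{Apex}, its tangency graph has no 3-colouring with clustering $c$.

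Take $c$ disjoint horizontal translates of $F$, together with the half-space $z\leq0$, and invert about a point outside all of them. The result is a ball packing. By Lemma~\ref{Apex}, its tangency graph has no 4-colouring with clustering $c$.
\end{proof}

\end{document}
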